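\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{A direct bound for the cone angle of K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sz\'ekelyhidi's bounds for the cone angle of
K\"ahler-Einstein metrics on the blowup of the plane in one or two
points. It consists of two applications of H\"ormander's $L^2$ estimate
and a count of monomials. No form of K-stability is used.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a Fano manifold and $D\in|-K_M|$ a smooth divisor.
Donaldson~\cite{Don12} proposed to look for K\"ahler-Einstein metrics on
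$M$ by starting from metrics with a cone singularity along $D$ and
opening up the angle, a strategy that underlies the work of
Chen-Donaldson-Sun~\cite{CDS15}. When $M$ has no smooth
K\"ahler-Einstein metric, one would like to know how far the angle can
be opened.

For cone angle $2\pi\beta$ the equation is
\begin{equation}\label{eq:cone}
 \Ric(\omega)=\beta\omega+2\pi(1-\beta)[D],\qquad \omega\in 2\pi c_1(M),
\end{equation}
and $R(M,D)$ denotes the supremum of those $\beta\in(0,1]$ for which it
has a conical solution. We write $M_1$ and $M_2$ for $\mathbf{P}^2$
blown up in one and in two points. The purpose of this note is to give a
simple proof of the following result.

\begin{thm}[Sz\'ekelyhidi~\cite{Sz13}]\label{thm:main}
Every smooth $D\in|-K_{M_1}|$ satisfies $R(M_1,D)\leqslant 4/5$. If
$D\in|-K_{M_2}|$ contains a point where two $(-1)$-curves meet, then
$R(M_2,D)\leqslant 7/9$.
\end{thm}

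Donaldson had conjectured that $R(M,D)$ equals the greatest Ricci lower
bound $R(M)$. The theorem disproves this, because $R(M_1)=6/7$ and
$R(M_2)=21/25$ by Sz\'ekelyhidi~\cite{Sz11} and Li~\cite{Li11}. The
original proof combines Li's formula~\cite{Li15} for log Futaki
invariants with Berman's theorem~\cite{Ber16} that a conical
K\"ahler-Einstein metric forces log K-polystability.
Jeong-Park~\cite{JP25} have since found $R(M_i,D)$ for every smooth $D$.
Their upper bounds also pass through K-stability, and through the
valuative criterion of Fujita~\cite{Fuj19} and Li~\cite{Li17}.

We work with the metric directly. A coordinate ball of radius $r$ around
a point $p\in D$ has $\omega$-volume at least $cr^{2(1+\beta)}$.
H\"ormander's estimate turns this into the inequality
\begin{equation}\label{eq:key}
 \beta S\leqslant 1+\beta,
\end{equation}
where $kS$ is asymptotically the average order of vanishing at $p$ of
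the monomial sections of $K_M^{-k}$. In the two cases $S=9/4$ and
$S=16/7$, which gives the theorem.

The ingredients are known, and our contribution is to combine them so
that the stability theory drops out. Inequality \eqref{eq:key} is the
Fujita-Li inequality for the blowup of $p$, and the corresponding ratios
$(1+\beta)/\beta S$ appear in \cite{JP25}. The convexity in
Lemma~\ref{lem:slope} is an easy case of a theorem of
Berndtsson~\cite{Bo15}, proved by the complex form of the Brascamp-Lieb
argument (see Cordero-Erausquin~\cite{CE05}). The path used in that
lemma, and its estimate on shrinking neighborhoods, are as in
Rubinstein-Tian-Zhang~\cite{RTZ21}. Lemma~\ref{lem:peak} is Tian's peak
section argument~\cite{Tian90}. Comparing the initial and final slopes
of a convex function is the idea behind \cite{Ber16}. The closest model
for doing so with vanishing orders at a point is the recent work on
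Ehrhart's volume conjecture~\cite{OAI26,Ehr}.

Section~\ref{sec:proof} contains the whole proof. In
Section~\ref{sec:pluri} we note that it also applies to
pluri-anticanonical divisors, and in Section~\ref{sec:stab} we compare
it with the arguments based on stability.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $M$ be $M_1$ or $M_2$, so that $L=K_M^{-1}$ is very ample. Write
$D=\{s=0\}$, $U=M\setminus D$ and $V=c_1(M)^2$, and fix a smooth volume
form $\Omega$ on $M$. For a volume form $\nu$ we put
$\Ric(\nu)=-\ddb\log\nu$. Suppose that $\omega$ is a conical solution of
\eqref{eq:cone}. We only need the following basic properties.
\begin{itemize}
\item[(a)] On $U$, $\omega$ is a smooth K\"ahler form, and it is the
curvature of a Hermitian metric on $L$ which is uniformly equivalent to
a smooth metric over $M$. All pointwise norms of sections of $L^k$ refer
to this metric.
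\item[(b)] $\mu=\omega^2/(4\pi^2V)$ is a probability measure on $U$,
with $\Ric(\mu)=\beta\omega$ and $\mu\geqslant c|s|^{2\beta-2}\Omega$
for some $c>0$.
\end{itemize}
Apart from the total mass of $\mu$, these are immediate from the
definition of a conical solution. The mass is one because the
Monge-Amp\`ere measure of a bounded potential has the cohomological
total mass and does not charge divisors~\cite{BT82}.

Our tool is H\"ormander's estimate, in the following form.

\begin{thm}[H\"ormander~\cite{Hor65}, Demailly~\cite{Dem82}]\label{thm:L2}
Let $k\geqslant0$, and let $\nu\geqslant c\,\Omega$ be a smooth volume
form on $U$, where $c>0$. Suppose that $\eta=k\omega+\Ric(\nu)$ is
positive. Then for every smooth section $f\in L^2(\nu)$ of $L^k$ over
$U$ there is a $\sigma\in H^0(M,L^k)$ with
\[ \int_U|f-\sigma|^2\,d\nu\leqslant\int_U|\bar\partial f|_\eta^2\,d\nu. \]
\end{thm}

This is \cite[Th\'eor\`eme 4.1]{Dem82} on the affine manifold $U$, for
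$(2,1)$-forms with values in $L^k\otimes K_U^{-1}$, a bundle with
curvature $\eta$. The resulting holomorphic section $\sigma$ is square
integrable, so it extends across $D$. When $k=0$ it is a constant, so if
$\nu$ is a probability measure and $f$ is real, we obtain
\begin{equation}\label{eq:var}
 \int f^2\,d\nu-\Big(\int f\,d\nu\Big)^2\leqslant
 \int|\bar\partial f|^2_{\Ric(\nu)}\,d\nu .
\end{equation}

For $k\geqslant1$ let $\sigma_1,\ldots,\sigma_N$ be a basis of
$H^0(M,L^k)$ which is orthonormal in $L^2(\mu)$. Here $N\sim Vk^2/2$ by
Riemann-Roch. Define
\[ \rho_k=\frac1N\sum_l|\sigma_l|^2,\qquad\text{so that}\qquad
 \int\rho_k\,d\mu=1. \]

\begin{lem}\label{lem:slope}
Suppose that each $\sigma_l$ vanishes to order at least $a_l$ at a point
$p\in D$, and let
$H_k=\sum a_l|\sigma_l|^2\big/\big(k\sum|\sigma_l|^2\big)$. Then
\[ \int(1+\beta-\beta H_k)\,\rho_k^{-\beta/k}\,d\mu\geqslant0. \]
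\end{lem}

\begin{proof}
In this proof $k$ is fixed, and constants may depend on it. For
$t\in\mathbf{R}$ set
\[ u_t=\frac\beta k\log\Big(\frac1N\sum_l e^{a_lt}|\sigma_l|^2\Big),
 \qquad G(t)=-\log\int e^{-u_t}\,d\mu, \]
and let $\nu_t=e^{G(t)-u_t}\mu$, a probability measure. The functions
$u_t,\dot u_t,\ddot u_t$ are bounded, locally uniformly in $t$, so we
may differentiate to get $G'(t)=\int\dot u_t\,d\nu_t$. Since
$\dot u_0=\beta H_k$ and $e^{-u_0}=\rho_k^{-\beta/k}$, the claim is that
$G'(0)\leqslant1+\beta$.

We first check that $G$ is convex. In a local frame, write the
$\sigma_l$ as holomorphic functions $f_l$. From (a) and (b) we have
\[ \Ric(\nu_t)=\beta\omega+\ddb u_t=\ddb\psi_t,\qquad
 \psi_t=\frac\beta k\log\sum_l|e^{a_lt/2}f_l|^2, \]
and this form is positive because $L^k$ is very ample. If we let $t$ be
complex, then $\psi_t(z)$ is plurisubharmonic in $(t,z)$ and independent
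of $\mathrm{Im}\,t$. Its complex Hessian therefore has non-negative
determinant. As $\dot\psi_t=\dot u_t$, this says that
$\ddot u_t\geqslant|\bar\partial\dot u_t|^2_{\Ric(\nu_t)}$. Hence by
\eqref{eq:var}
\[ G''(t)=\int\ddot u_t\,d\nu_t-\int\dot u_t^2\,d\nu_t
 +\Big(\int\dot u_t\,d\nu_t\Big)^2\geqslant0. \]

Now take coordinates $z$ centered at $p$, and for large $t$ let
$B_t=\{|z|^2\leqslant e^{-t}\}$. On $B_t$ we have
$|\sigma_l|^2\leqslant Ce^{-a_lt}$, so $u_t\leqslant C$. We also have
$|s|^2\leqslant Ce^{-t}$ there, since $p\in D$. Using (b),
\[ e^{-G(t)}\geqslant e^{-C}\mu(B_t)\geqslant
 c\,e^{(1-\beta)t}e^{-2t}. \]
Thus $G(0)+tG'(0)\leqslant G(t)\leqslant(1+\beta)t+C$ for all large $t$,
and the claim follows.
\end{proof}

The next lemma allows us to replace $\rho_k^{-\beta/k}$ by $\rho_k$.

\begin{lem}\label{lem:peak}
As $k\to\infty$, both $\rho_k$ and $\rho_k^{-\beta/k}$ converge to $1$
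in $L^1(\mu)$.
\end{lem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\mu)$. By Cauchy-Schwarz, every
non-zero $\sigma\in H^0(M,L^k)$ satisfies
\begin{equation}\label{eq:ext}
 \rho_k\geqslant\frac{|\sigma|^2}{N\|\sigma\|^2}.
\end{equation}
Fix $q\in U$. On a small ball in $U$ choose coordinates $z$ centered at
$q$, and a holomorphic frame $\xi$ of $L$, such that
$|\xi|^2=e^{-\varphi}$ with $\varphi=|z|^2+O(|z|^3)$ and
$\varphi\geqslant|z|^2/2$. Let $f=\chi\xi^k$, where $\chi$ is a fixed
cutoff function supported in the ball and equal to $1$ near $q$. At $q$
the form $\omega^2$ is $8$ times Lebesgue measure, so rescaling $z$ by
$\sqrt k$ gives
\[ \|f\|^2\sim\frac{8}{4\pi^2V}\int_{\mathbf{C}^2}e^{-k|z|^2}
 =\frac{2}{Vk^2}\sim\frac1N. \]
Since $\bar\partial\chi$ vanishes near $q$, the form $\bar\partial f$ is
exponentially small in $k$. Theorem~\ref{thm:L2}, with $\nu=\mu$ and
$\eta=(k+\beta)\omega$, gives $\sigma\in H^0(M,L^k)$ with
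$\|f-\sigma\|^2\leqslant Ce^{-ck}$. On $\{|z|^2<1/k\}$ the section
$f-\sigma$ is holomorphic and $k\varphi$ is bounded, so the mean value
inequality gives $|f-\sigma|^2(q)\leqslant Ck^2e^{-ck}$. Hence
$|\sigma(q)|\to1$ and $N\|\sigma\|^2\to1$, and \eqref{eq:ext} shows that
$\liminf\rho_k(q)\geqslant1$. As $\int\rho_k\,d\mu=1$, dominated
convergence now gives
\[ \int|\rho_k-1|\,d\mu=2\int\max(1-\rho_k,0)\,d\mu\longrightarrow0. \]

In particular $\rho_k^{-\beta/k}\to1$ in measure, and it remains to
bound these functions uniformly. Since $L$ is globally generated, by (a)
there is a $c>0$ such that for every $q\in U$ some $\tau\in H^0(M,L)$
has $\sup|\tau|\leqslant1$ and $|\tau(q)|^2\geqslant c$. Taking
$\sigma=\tau^k$ in \eqref{eq:ext} we get
$\rho_k^{-1/k}\leqslant N^{1/k}/c$, which is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $M_1$ the divisor $D$ has degree one on the exceptional curve, so it
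meets it at a point $p$. On $M_2$ let $p\in D$ be the given point. It is
the intersection of an exceptional curve with the proper transform of
the line through the two blown-up points. In both cases we can choose
coordinates $[X:Y:Z]$ so that $p$ lies over the blown-up point $[0:0:1]$
in the direction of the line $X=0$, and so that for $M_2$ the other
blown-up point is $[0:1:0]$. Then $p$ is the origin of a chart $(x,y)$
in which the blowdown map is $[xy:y:1]$.

Sections of $L^k$ are the forms $Q$ of degree $3k$ that vanish to order
at least $k$ at the blown-up points, and in our chart $Q$ is represented
by $y^{-k}Q(xy,y,1)$. So $H^0(M_n,L^k)$, for $n=1,2$, has the basis
\[ X^iY^{k+j-i}Z^{2k-j}\ \longleftrightarrow\ x^iy^j,\qquad
 (i,j)\in kP_n\cap\mathbf{Z}^2, \]
where the polygons, shown in Figure~\ref{fig:P}, are
\[ P_1=\{(u,v):0\leqslant v\leqslant2,\ 0\leqslant u\leqslant v+1\},
 \qquad P_2=P_1\cap\{v\leqslant u+1\}. \]

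\begin{figure}[h]
\begin{tikzpicture}[scale=0.8]
\fill[gray!30] (0,0) -- (1,0) -- (3,2) -- (1,2) -- (0,1) -- cycle;
\draw[gray, very thin] (-0.4,-0.4) grid (3.4,2.4);
\draw[thick] (0,0) -- (1,0) -- (3,2) -- (0,2) -- cycle;
\draw[thick, dashed] (0,1) -- (1,2);
\fill (0,0) circle (0.08);
\node[below left] at (0,0) {$0$};
\end{tikzpicture}
\caption{The polygon $P_1$, with $P_2$ shaded.}\label{fig:P}
\end{figure}

The monomial $x^iy^j$ vanishes to order $i+j\leqslant5k$ at $p$. List
the monomials so that their orders satisfy
$a_1\geqslant\cdots\geqslant a_N$, and apply the Gram-Schmidt process.
This gives an orthonormal basis in which $\sigma_l$ vanishes to order at
least $a_l$. We have $0\leqslant H_k\leqslant5$, and by convergence of
Riemann sums
\[ \int H_k\rho_k\,d\mu=\frac1{kN}\sum_l a_l\longrightarrow
 S:=\frac{1}{\mathrm{Area}(P_n)}\int_{P_n}(u+v)\,du\,dv. \]
Lemmas~\ref{lem:slope} and~\ref{lem:peak} therefore give
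\[ 0\leqslant\int(1+\beta-\beta H_k)\rho_k\,d\mu+o(1)
 =1+\beta-\beta S+o(1), \]
which is \eqref{eq:key}.

The polygon $P_1$ has area $4$, and
\[ \int_{P_1}(u+v)\,du\,dv
 =\int_0^2\Big(\frac{(v+1)^2}{2}+v(v+1)\Big)dv=9. \]
So on $M_1$ we have $S=9/4$, and \eqref{eq:key} reads
$\beta\leqslant4/5$. To get $P_2$ we remove the triangle with vertices
$(0,1),(0,2),(1,2)$, which has area $1/2$ and on which $u+v$ has mean
$2$. So on $M_2$ we have $S=(9-1)/(4-\frac12)=16/7$, and \eqref{eq:key}
reads $\beta\leqslant7/9$.
\end{proof}

\begin{rem}
The smoothness of $D$ and the asymptotics of $\omega$ along $D$ play no
role beyond (a) and (b).
\end{rem}

\section{Pluri-anticanonical divisors}\label{sec:pluri}
Suppose now that $D=\{s=0\}\in|-mK_M|$, and that $\omega$ is a conical
solution of
\[ \Ric(\omega)=\beta\omega+2\pi\frac{1-\beta}{m}[D]. \]
The only change in (a) and (b) is that
$\mu\geqslant c|s|^{(2\beta-2)/m}\Omega$. Give the coordinates $x,y$
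positive weights $w_1,w_2$, and suppose that every monomial occurring in
$s$ has weight at least $d$. In Section~\ref{sec:proof}, let the $a_l$
be the weights $w_1i+w_2j$ of the monomials, and let $B_t$ be the
polydisc $\{|x|^2\leqslant e^{-w_1t},\ |y|^2\leqslant e^{-w_2t}\}$. On
$B_t$ we still have $|\sigma_l|^2\leqslant Ce^{-a_lt}$, and now
$|s|^2\leqslant Ce^{-dt}$. The same proof then gives
\[ \beta(w_1\bar u+w_2\bar v)\leqslant w_1+w_2-(1-\beta)\frac dm, \]
where $(\bar u,\bar v)$ is the barycenter of the polygon. This is
$(\frac{13}{12},\frac{14}{12})$ for $P_1$ and
$(\frac{25}{21},\frac{23}{21})$ for $P_2$.

If $D\subset M_1$ meets the curve $y=0$ with multiplicity $m$ at $p$, we
take $(w_1,w_2)=(1,m)$ and $d=m$. If $D\subset M_2$ meets the curve
$x=0$ with multiplicity $m$ at $p$, we take $(w_1,w_2)=(m,1)$ and $d=m$.
We find, respectively,
\[ \beta\leqslant\frac{12m}{14m+1}\qquad\text{and}\qquad
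 \beta\leqslant\frac{21m}{25m+2}, \]
which are the thresholds in \cite[Section 3]{Sz13}.

\section{Comparison with stability arguments}\label{sec:stab}
The numerical part of our proof is essentially the barycenter
calculation of \cite{Sz13}. The saving is in the passage from the metric
to the numerical inequality, which in the earlier proofs is supplied by
Berman's theorem~\cite{Ber16}. The proof of that theorem solves a
degenerate Monge-Amp\`ere equation to attach a weak geodesic ray to a
test-configuration. It then uses convexity of the Ding functional along
this non-smooth ray, and compares the slope at infinity with the Futaki
invariant by analyzing the central fiber. One still needs Li's formula,
or the valuative criterion, to reach \eqref{eq:key}.

A weak geodesic is used there because it starts exactly at the
K\"ahler-Einstein metric, where the initial slope is controlled. Our
path $u_t$ is an explicit family of Fubini-Study potentials. It starts
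only near the K\"ahler-Einstein metric, but Lemma~\ref{lem:peak} shows
that this is enough to find the initial slope as $k\to\infty$. Since we
let $t\to\infty$ first, no limiting ray has to be constructed. Neither
the Monge-Amp\`ere energy nor the fact that $\omega$ minimizes the Ding
functional is needed.

Polystability also excludes solutions at the threshold angles
themselves. Our argument does not address these endpoints, which do not
affect the supremum $R(M,D)$ in Theorem~\ref{thm:main}.

\end{document}
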